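\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{thmbis}[1]
  {\renewcommand{\thetheorem}{\ref{#1}$'$}\addtocounter{theorem}{-1}\begin{theorem}}
  {\end{theorem}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title[Optimal growth bounds for embeddings]{Optimal growth bounds for embeddings of countable dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{growth function, Gelfand-Kirillov dimension, embedding, wreath product}

\begin{abstract}
A countable dimensional associative algebra of Gelfand-Kirillov dimension $d$ is known to embed in a finitely generated algebra of dimension at most $d+2$. We prove that this bound is optimal over every field and for every integer $d\geq2$. We also strengthen the embedding theorem of Alahmadi, Alsulami, Jain and Zelmanov, replacing a left ideal by a two-sided ideal, and show that the resulting growth estimate is exact. Similar results hold for semigroups.
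\end{abstract}

\maketitle

\section{Introduction}

Countable groups are subgroups of finitely generated groups, by a theorem of G. Higman, B. H. Neumann and H. Neumann \cite{HNN}. L. Bartholdi and A. Erschler \cite{BE} showed that locally subexponential growth can be preserved in such an embedding.

For algebras, the embedding theorem is due to A. I. Malcev \cite{M}. J. Bell, L. Small and A. Smoktunowicz \cite{BSS} realized a prime countably generated algebra of Gelfand-Kirillov dimension $d$ as a corner of a finitely generated algebra of dimension at most $d+2$.

Let $M_\infty(A)$ be the algebra of $\Z\times\Z$ matrices over $A$ with finitely many nonzero entries. One says that $A$ is $M_\infty$-embeddable in $B$ as a (left) ideal if some (left) ideal of $B$ is isomorphic to $M_\infty(A)$. A. Alahmadi, H. Alsulami, S. K. Jain and E. Zelmanov \cite{AAJZ} proved the following. If $A$ is countable dimensional, its growth is locally weakly bounded by an increasing function $f$, and $h$ is superlinear, then $A$ is $M_\infty$-embeddable as a left ideal in a 2-generated algebra whose growth is weakly bounded by $n^2f(h(n))$. In particular, the bound $d+2$ holds for all countable dimensional algebras.

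Below we
\begin{enumerate}[(1)]
\item obtain this theorem with a two-sided ideal and a more precise growth estimate;
\item prove a converse, which shows that neither $n^2$ nor $h$ can be removed;
\item prove that for integers $d\geq 2$ the bound $d+2$ cannot be lowered even if \emph{arbitrary} embeddings are allowed;
\item treat the corresponding questions for semigroups.
\end{enumerate}

The main result is (3). Lower bounds for the growth of particular wreath products appear in \cite{AAJZ2} and \cite{GZ}, but they do not apply to other algebras containing $A$. The case $d=0$ of (3) is classical. A finitely generated algebra of dimension less than $2$ satisfies a polynomial identity, by Bergman's gap theorem \cite{KL} and \cite{SSW}, so it cannot contain $M_\infty(F)$. We know of no earlier proof that $d+2$ is optimal for any $d>0$.

\section{Definitions and Main Results}

Algebras are associative, over an arbitrary field $F$. Embeddings need not preserve identity elements. We use the terminology of \cite{AAJZ}.

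For a finite dimensional subspace $V$, let $V^n$ be the span of the products of at most $n$ elements of $V$. If $V$ generates $B$, then $g(V,n)=\dim V^n$ is the growth function of $B$. We write $f\preceq g$ if $f(n)\leq cg(cn)$ for some $c\in\N$ and all $n$, and $f\preceq_w g$ if $f\preceq n^\alpha g$ for every $\alpha>0$. Different generating subspaces give equivalent growth functions, whose class is denoted by $g_B$. The \underline{Gelfand-Kirillov dimension} is
\[\GK B=\limsup_{n\to\infty}\frac{\log g(V,n)}{\log n}.\]
For an arbitrary algebra it is the supremum over finitely generated subalgebras.

The growth of $A$ is \underline{locally (weakly) bounded} by $f$ if every finitely generated subalgebra has growth $\preceq f$ (resp. $\preceq_w f$). A function $h:\N\to\N$ is \underline{superlinear} if $h(n)/n\to\infty$.

By a \underline{filtration} of $A$ we mean a chain of finite dimensional subspaces $W_1\subseteq W_2\subseteq\cdots$ with union $A$ and $W_iW_j\subseteq W_{i+j}$. Its growth is $w(n)=1+\dim W_n$.

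\begin{theorem}\label{T1}
An algebra with a filtration of growth $w(n)$ is $M_\infty$-embeddable as a two-sided ideal in a 2-generated algebra of growth $\preceq n^2w(n)$.
\end{theorem}

\begin{corollary}\label{C}
Let $A$ be countable dimensional, $f$ increasing and $h$ superlinear. In each case below, $A$ is $M_\infty$-embeddable as a two-sided ideal in a 2-generated algebra $B$ with the stated property.
\begin{enumerate}[(1)]
\item If the growth of $A$ is locally bounded by $f$, then $g_B\preceq nh(n)f(h(n))$.
\item If it is locally weakly bounded by $f$, then $g_B\preceq_w n^2f(h(n))$.
\item If it is locally subexponential, then $g_B$ is subexponential.
\item If $\GK A\leq d$, then $\GK B\leq d+2$.
\end{enumerate}
\end{corollary}

Parts (2)--(4) are Theorems 1--3 of \cite{AAJZ} with ``two-sided'' in place of ``left''. For a large class of algebras, which includes all connected graded ones, Theorem \ref{T1} has a converse.

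\begin{theorem}\label{T2}
Let $A=F\cdot1\oplus J$, where $J$ is an ideal and $\bigcap_k J^k=0$. If $A$ is $M_\infty$-embeddable as a left ideal in a finitely generated algebra $B$, then $A$ has a filtration of growth $w(n)$ with $n^2w(n)\preceq g_B$.
\end{theorem}

If such an algebra $A$ is finitely generated, the least possible growth of $B$ is therefore exactly $n^2g_A(n)$.

The function $h$ is also needed. The algebra $F[x,y_1,y_2,\dots]/(y_iy_j:i,j\geq1)$ has locally linear growth. The elements $x^jy_i$ show that $w(n)/n\to\infty$ for each of its filtrations. So no $B$ as in Theorem \ref{T2} has growth $\preceq n^3$.

The main theorem makes no assumption on the position of $A$ inside $B$.

\begin{theorem}\label{T3}
Let $F$ be any field and let $d\geq2$ be an integer. There is a simple countable dimensional unital $F$-algebra $A$ with $\GK A=d$ such that every finitely generated algebra containing $A$ has Gelfand-Kirillov dimension at least $d+2$.
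\end{theorem}

The algebra $A$ is a union of matrix algebras over $F[x_1,\dots,x_d]$, linked by evaluations at points in general position. Such limits are modelled on the $C^*$-algebras of K. Goodearl \cite{G}. The general position forces the polynomials to be central in a limiting corner of any overalgebra of small growth, which contributes a factor $n^d$. A further factor $n^2$ comes from the subwords of a minimal nonvanishing word. That method goes back to Bergman's gap theorem and to V. Ufnarovskii's independence theorem \cite{U}; see also \cite{BBL}.

For arbitrary embeddings, we do not determine the best bound when $d=1$ or $d$ is not an integer. For algebras of dimension at most a real number $d\geq2$, it lies between $\lfloor d\rfloor+2$ and $d+2$.

For a semigroup $P$, let $M_\infty(P)$ be the semigroup consisting of a zero and the matrix units $e_{ij}(a)$, $a\in P$. Filtrations now consist of finite subsets, and cardinality replaces dimension.

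\begin{thmbis}{T1}\label{T1'}
A semigroup with a filtration of growth $w(n)$ is $M_\infty$-embeddable as a two-sided ideal in a finitely generated semigroup of growth $\preceq n^2w(n)$.
\end{thmbis}

\begin{thmbis}{T3}\label{T3'}
For every integer $d\geq0$, the semigroup $M_\infty(\Z^d)$ has Gelfand-Kirillov dimension $d$, and every finitely generated semigroup containing it has growth $\succeq n^{d+2}$.
\end{thmbis}

\section{Matrix Wreath Products}

We use the wreath product construction of \cite{AAJZ} with a different generating matrix. It was observed there, without a growth estimate, that a generating matrix with finitely many nonzero diagonals yields a two-sided ideal.

Let $\hat A$ be $A$ with an identity adjoined. Let $\widetilde M_\infty(\hat A)$ be the algebra of $\Z\times\Z$ matrices over $\hat A$ with finitely many nonzero entries in each column. It contains the invertible matrix $t=\sum_ie_{i+1,i}(1)$.

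Given a filtration of $A$, choose generators $a_1,a_2,\dots$ of $A$ and powers $n_1<n_2<\cdots$ of $4$ such that $a_k\in W_{n_k}$. Put
\[X=\sum_{k\geq1}e_{n_k,-2n_k}(a_k),\qquad B_0=\langle t,t^{-1},e_{00}(1),X\rangle .\]

\begin{lemma}\label{L1}
The algebra $M_\infty(A)$ is a two-sided ideal of $B_0$. A nonzero product of at most $n$ of the four generators has one of the forms
\[t^i,\qquad t^iXt^j,\qquad e_{ij}(a),\]
where $|i|,|j|\leq2n$, and $a$ is either $1$ or a product of the $a_k$ that lies in $W_n$.
\end{lemma}
\begin{proof}
We have $e_{00}(a_k)=e_{00}(1)t^{-n_k}Xt^{-2n_k}e_{00}(1)$ and $e_{ij}(a)=t^ie_{00}(a)t^{-j}$. Hence $M_\infty(A)\subseteq B_0$. Each generator has at most one nonzero entry in every row and every column, so $M_\infty(A)$ is an ideal.

Put $n_0=0$ and $a_0=1$, so that $e_{00}(1)=e_{n_0,-2n_0}(a_0)$. Write the product as
\[t^{j_0}Y_1t^{j_1}\cdots Y_rt^{j_r},\qquad Y_\nu\in\{e_{00}(1),X\},\quad \sum|j_\nu|\leq n.\]
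The case $r\leq1$ is clear, so let $r\geq2$. The product $e_{n_k,-2n_k}(a_k)\,t^j\,e_{n_l,-2n_l}(a_l)$ vanishes unless $-j=2n_k+n_l$. The base $4$ expansion of $-j$ then determines $k$ and $l$. Hence our product equals
\[e_{n_{k_1}+j_0,\,-2n_{k_r}-j_r}(a_{k_1}\cdots a_{k_r}),\]
where $|j_\nu|=2n_{k_\nu}+n_{k_{\nu+1}}$ for $0<\nu<r$. These equalities give $\sum_\nu n_{k_\nu}\leq n$ and the bounds on the indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L1}, the growth of $B_0$ is $\preceq n^2w(n)$. As in \cite{AAJZ}, we reduce the number of generators by passing to matrices. Denote the generators of $B_0$ by $b_1,\dots,b_4$. In $M_6(B_0)$ put
\[y=\sum_{i=1}^5E_{i,i+1},\qquad z=E_{61}+\sum_{i=1}^4b_iE_{i+1,i+1}.\]
Then $zy^5z=E_{61}$, and the elements $y^iE_{61}y^j$ give all matrix units. So $y$ and $z$ generate $M_6(B_0)$. This algebra has the same growth as $B_0$ and contains the ideal $M_6(M_\infty(A))\cong M_\infty(A)$.
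\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We dilute the generators, following \cite{BSS} and \cite{AAJZ}. Let $b_1,b_2,\dots$ generate $A$, and let $U_k$ be the span of $b_1,\dots,b_k$. In the four cases, for each $k$ and all sufficiently large $n$, the dimension of $U_k^n$ is at most
\[\frac{h(n)}{n}f(h(n)),\qquad n^{1/k}f(h(n)),\qquad e^{n/k},\qquad n^{d+1/k},\]
respectively. Choose $m_1<m_2<\cdots$ so that the relevant bound holds for $n\geq m_k$. Let $W_n$ be spanned by the products $b_{i_1}\cdots b_{i_r}$ with $m_{i_1}+\dots+m_{i_r}\leq n$. This is a filtration, and $W_n\subseteq U_k^n$ for $m_k\leq n<m_{k+1}$. Now apply Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Regard $M_\infty(A)$ as a left ideal of $B$ and put $e=e_{00}(1)$. Then $Be=\bigoplus_ie_{i0}(A)$ is a free right $A$-module on which $B$ acts. This gives a homomorphism $B\to\widetilde M_\infty(A)$ that is the identity on $M_\infty(A)$. We replace $B$ by its image.

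Let $V\ni e$ be a generating subspace. The spaces $W_n=\{a:e_{00}(a)\in V^n\}$ form a filtration of $A$. Denote reduction of entries modulo $J$ by a bar. The spaces $\bar B\bar e$ and $\bar e\bar B$ are infinite dimensional, so the chains $\bar V^n\bar e$ and $\bar e\bar V^n$ increase strictly. Choose $\alpha_1,\dots,\alpha_n\in V^ne$ and $\beta_1,\dots,\beta_n\in eV^n$ so that each family is linearly independent modulo $J$. Then the $n^2$ matrices $\bar\alpha_i\bar\beta_j$ are linearly independent.

Suppose that $\sum\alpha_ie_{00}(a_{ij})\beta_j=0$ and that all $a_{ij}$ lie in $J^k$, where $J^0=A$. Reducing modulo $J^{k+1}$, we find that all $a_{ij}$ lie in $J^{k+1}$. By induction they are all zero. Hence $n^2\dim W_n\leq g(V,3n+2)$.
\end{proof}

\section{The Algebras $A(C)$}

Fix an integer $d\geq2$, and write $x=(x_1,\dots,x_d)$, $y=(y_1,\dots,y_d)$.

If $F$ is infinite, let $\Omega=F$ and let $\Omega_0$ be a countably infinite subfield. In this case an \underline{orbit} means a single point of $\Omega_0^d$. If $F$ is finite, let $\Omega=\Omega_0$ be its algebraic closure, and let an orbit mean a Galois orbit in $\Omega_0^d$. The logarithms below are needed only for finite fields.

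\begin{lemma}\label{L2}
There are disjoint orbits $C_1,C_2,\dots$, with union $C$, and points $c_k\in C_k$ with the following property. Let $p\in\Omega_0[x,y]$ be nonzero of degree at most $m$, where $m\geq1$. Then for all sufficiently large $k$:
\begin{enumerate}[(1)]
\item the polynomial $p(x,c_k)$ is nonzero;
\item at most $1+2\log_2m$ points $c\in C$ satisfy both $p(c,c_k)=0$ and $p(c,y)\not\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the nonzero polynomials as $p_1,p_2,\dots$ and put $m_j=\max(1,\deg p_j)$. Suppose that the orbits before $C_k$ have been chosen, and let $C'$ be their union. There is a nonzero $f\in\Omega_0[x]$ such that each point $c$ with $f(c)\neq0$ lies outside $C'$ and satisfies, for all $j\leq k$ and $c'\in C'$:
\begin{itemize}
\item $p_j(x,c)\not\equiv0$;
\item $p_j(c',c)\neq0$, unless $p_j(c',y)\equiv0$;
\item $p_j(c,c')\neq0$, unless $p_j(x,c')\equiv0$.
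\end{itemize}
We choose $c_k$, with orbit $C_k$, so that
\begin{enumerate}[(a)]
\item $f$ has no zeros in $C_k$;
\item for each $j\leq k$, at most $1+2\log_2m_j$ points $c\in C_k$ satisfy $p_j(c,c_k)=0$.
\end{enumerate}

If $F$ is infinite, then (b) is automatic and (a) can be met. Let $F=\mathbb F_q$ and let $\phi$ be the Frobenius map. We look for $c_k$ in $\mathbb F_{q^r}^d$ with $r$ large. Each point of its orbit is $\phi^ic_k$ for some $|i|\leq r/2$. So it is enough to have $f(\phi^ic_k)\neq0$ for these $i$, and
\[p_j(\phi^ic_k,c_k)\neq0\qquad\text{for } j\leq k,\quad\log_qm_j<|i|\leq r/2.\]
If $q^i>m_j$, then $p_j(x^{q^i},x)$ and $p_j(x,x^{q^i})$ are nonzero polynomials of degree at most $m_jq^i$. A nonzero polynomial of degree $D$ has at most $Dq^{r(d-1)}$ zeros in $\mathbb F_{q^r}^d$, and $\phi$ permutes this set. Thus our conditions exclude $O(rq^{r/2}q^{r(d-1)})$ points. For large $r$ this is less than $q^{rd}$.

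Now let $p=p_j$ and $k\geq j$. Assertion (1) follows from (a). A point $c$ as in (2) cannot lie in $C_l$ with $l<k$, by (a) at step $k$. It cannot lie in $C_l$ with $l>k$, by (1) and by (a) at step $l$. So (2) follows from (b).
\end{proof}

Apply (1) to polynomials in $y$ alone, and expand coefficients in a basis over $\Omega_0$. This shows that for a nonzero polynomial $f$ in $d$ variables over any extension field of $\Omega_0$,
\begin{equation}\label{dense}
f(c_k)\neq0\quad\text{for all sufficiently large }k.
\end{equation}

Let $r_k=|C_k|=[F(c_k):F]$. Evaluation at $c_k$, followed by the regular representation of the field $F(c_k)$, gives a homomorphism $\rho_k:F[x]\to M_{r_k}(F)$. Put
\[N_0=1,\qquad N_k=(1+r_k)N_{k-1},\qquad A_k=M_{N_k}(F[x]).\]
Embed $A_{k-1}$ in $A_k$ by
\[Y\mapsto\diag(Y,\rho_k(Y)),\]
where $\rho_k$ is applied to each entry. Let $A(C)=\bigcup_kA_k$, and let $e$ be its identity element. We identify $F[x]$ with $A_0$, so constant polynomials are multiples of $e$.

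Clearly $A(C)$ is countable dimensional and $\GK A(C)=d$. It is also simple. Indeed, by \eqref{dense}, the image of a nonzero element in some $A_l$ has a nonzero constant entry.

Let $Q_k$ be the matrix unit $E_{11}$ of $A_k$. Then $Q_{k-1}-Q_k$ is the identity of a block of size $r_k$, on which $F[x]$ acts through $\rho_k$. Over $\Omega$, the representation $\rho_k$ is the direct sum of the evaluations at the points of $C_k$. So $Q_{k-1}-Q_k$ is a sum of rank one idempotents $P_c\in M_{N_k}(\Omega)$, $c\in C_k$. The following relations hold in $A(C)\otimes_F\Omega$.
\begin{enumerate}[(R1)]
\item The $P_c$, $c\in C$, are pairwise orthogonal idempotents, and $fP_c=P_cf=f(c)P_c$ for $f\in\Omega[x]$.
\item We have $Q_k=e-\sum_{c\in C_1\cup\dots\cup C_k}P_c$. There are matrix units $E_{ij}$, $1\leq i,j\leq N_k$, with $E_{11}=Q_k$ and $\sum E_{ii}=e$. Here $N_k\geq2^k$.
\item If $c\in C_k$, then $Q_k=aP_ca'$ for some elements $a,a'$.
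\end{enumerate}

\section{Growth of Algebras Containing $A(C)$}

We now prove Theorem \ref{T3} for $A=A(C)$. Suppose that $A(C)$ lies in a finitely generated algebra $B$ with $\GK B<d+2$.

Extend scalars to $\Omega$, adjoin an identity $1$, and factor out an ideal that is maximal among those not containing $e$. These operations do not increase the dimension, and they preserve (R1)--(R3). We may thus assume that $B$ is a unital $\Omega$-algebra, that $e\neq0$, and that every nonzero ideal of $B$ contains $e$. By (R2) and (R3), all $P_c$ are nonzero.

Fix a generating subspace $V$ containing $1,e,x_1,\dots,x_d$. For some $\varepsilon>0$,
\[g(n):=\dim V^n=O(n^{d+2-\varepsilon}).\]
The letter $\kappa$ denotes positive integers, possibly different at each occurrence, that depend only on the data fixed so far.

\begin{lemma}\label{L3}
If $v\in eBe$ and $P_cv=0$ for all $c\in C$, then $v=0$.
\end{lemma}
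\begin{proof}
By (R2), $Q_kv=v$ for all $k$. If $v\neq0$, then $e=\sum_{i=1}^ma_ivb_i$ with $a_i,b_i\in eBe$. Choose $k$ with $N_k\geq2m$. For $\nu=0,1$ put
\[\sigma_\nu=\sum_{i=1}^mE_{\nu m+i,1}\,vb_i,\qquad \sigma'_\nu=\sum_{i=1}^ma_iE_{1,\nu m+i}.\]
Then $\sigma'_\mu\sigma_\nu=\delta_{\mu\nu}e$. Hence the $2^n$ words of length $n$ in $\sigma_0,\sigma_1$ are linearly independent. This contradicts polynomial growth.
\end{proof}

The next lemma is where we use $d\geq2$.

\begin{lemma}\label{L4}
For every $n\geq1$ there is a nonzero $p_n\in\Omega_0[x,y]$ of degree at most $\kappa n$ such that $p_n(c,c')=0$ whenever $c,c'\in C$ and $P_cV^nP_{c'}\neq0$.
\end{lemma}
\begin{proof}
It is enough to treat large $n$. Let $v_1,v_2,\dots$ be a basis of $V^n$, let $\xi$ be an indeterminate, and put $v=\sum\xi^iv_i\in B\otimes\Omega(\xi)$. Since $2d\geq d+2$, we have $\binom{n+d}{d}^2>g(3n)$ for large $n$. So the elements $fvf'$, where $f,f'$ run over the monomials of degree at most $n$, are linearly dependent over $\Omega(\xi)$.

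The dependence gives a nonzero $p\in\Omega(\xi)[x,y]$ of degree at most $2n$. By (R1), $p(c,c')P_cvP_{c'}=0$. If $P_cV^nP_{c'}\neq0$, then $P_cvP_{c'}\neq0$, so $p(c,c')=0$. Take for $p_n$ a nonzero component of $p$ with respect to a basis of $\Omega(\xi)$ over $\Omega_0$.
\end{proof}

Fix a nonprincipal ultrafilter on $\N$, and let $K$ and $T$ be the ultrapowers of $\Omega$ and $B$. Then $K$ is a field and $T$ is a $K$-algebra containing $B$. We write $KV^n$ for the $K$-span of $V^n$ in $T$.

Let $Q\in T$ be the class of the sequence $(P_{c_k})_k$, and let $s\in K^d$ be the class of $(c_k)_k$. Then $Q$ is a nonzero idempotent, and
\[QQ_kQ=Q\quad(k\geq1),\qquad fQ=Qf=f(s)Q\quad(f\in K[x]).\]
By \eqref{dense}, $f(s)\neq0$ for every nonzero $f\in\Omega[x]$.

Although $Q$ need not lie in $B$, a polynomial of small degree can take its place in products.

\begin{lemma}\label{L5}
For every $n\geq1$ there are $f_n\in\Omega[x]$ and $l_n\in K[x]$, with $\deg f_n\leq\kappa n$ and $\deg l_n\leq\kappa\log_2(2n)$, such that $\theta_n=f_nl_n$ is nonzero and
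\[\theta_nvQ=QvQ\qquad\text{for all }v\in KV^n.\]
\end{lemma}
\begin{proof}
View $p_n$ as a polynomial in $y$, and let $f_n(x)$ be one of its nonzero coefficients. Let $k$ be large. Then $f_n(c_k)\neq0$. By Lemma \ref{L2}, the set
\[D_k=\{c\in C: c\neq c_k,\ p_n(c,c_k)=0,\ f_n(c)\neq0\}\]
has at most $\kappa\log_2(2n)$ elements. Choose $l^{(k)}\in\Omega[x]$ of degree at most $|D_k|$ that vanishes on $D_k$ and satisfies $f_n(c_k)l^{(k)}(c_k)=1$.

For $v\in V^n$ consider the element
\[f_nl^{(k)}vP_{c_k}-P_{c_k}vP_{c_k}\in eBe.\]
It is annihilated on the left by $P_{c_k}$. For $c\neq c_k$, its product with $P_c$ is $f_n(c)l^{(k)}(c)P_cvP_{c_k}$, which is zero by Lemma \ref{L4} and the choice of $l^{(k)}$. By Lemma \ref{L3}, the element is zero. Let $l_n$ be the class of $(l^{(k)})_k$. Then $\theta_n(s)=1$, and the required identity holds.
\end{proof}

Call $\zeta\in T$ \underline{$n$-invisible} if $Qv\zeta v'Q=0$ for all $v,v'\in V^n$. Let $\gamma(n)$ be the dimension of the $K$-span of $V^nQV^n$ modulo its $n$-invisible elements. The function $\gamma$ is nondecreasing. The next two lemmas give incompatible estimates for it.

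\begin{lemma}\label{L6}
We have $\gamma(n)=o(n^2)$.
\end{lemma}
\begin{proof}
Choose $\alpha_i,\beta_i\in V^n$, $1\leq i\leq\gamma(n)$, so that the elements $\alpha_iQ\beta_i$ are $K$-independent modulo $n$-invisible elements. Let $\mu_1,\dots,\mu_r$ be the monomials of degree at most $\deg l_{2n}$. Then $r=O(\log^dn)$. Consider the $\Omega$-linear map
\[(w_i)_i\longmapsto\Big(\sum_i\alpha_iw_if_{2n}\mu_\nu\beta_i\Big)_{\nu=1}^r\in(V^{\kappa n})^r,\]
where the $w_i\in\Omega[x]$ have degree at most $n$.

If $(w_i)$ lies in the kernel, then $\sum_i\alpha_iw_i\theta_{2n}\beta_i=0$ in $T$. For $v,v'\in V^n$, Lemma \ref{L5} gives
\[0=Qv\Big(\sum_i\alpha_iw_i\theta_{2n}\beta_i\Big)v'Q=Qv\Big(\sum_iw_i(s)\,\alpha_iQ\beta_i\Big)v'Q.\]
Hence $w_i(s)=0$, and so $w_i=0$, for all $i$. The map is injective, which gives
\[\gamma(n)\binom{n+d}{d}\leq r\,g(\kappa n).\]
Therefore $\gamma(n)=O(n^{2-\varepsilon}\log^dn)$.
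\end{proof}

\begin{lemma}\label{L7}
We have $\limsup_{n\to\infty}\gamma(n)/n^2>0$.
\end{lemma}
\begin{proof}
Fix an integer $L\geq1$. The constants $\kappa$ will not depend on $L$.

\smallskip
\emph{Step 1: a minimal word.} Put $u=(x_1-s_1)\theta_L\in K[x]$. This is a nonzero polynomial of degree at most $\kappa L$. By Lemma \ref{L5},
\begin{equation}\label{far}
uV^LQ=0.
\end{equation}
By \eqref{dense}, $u(c)\neq0$ for some $k$ and some $c\in C_k$. Then (R1) and (R3) give
\begin{equation}\label{full}
Q=QQ_kQ=u(c)^{-1}\,Qa\,u\,P_ca'Q .
\end{equation}

Let $\mathcal X$ be a basis of $V$. Consider words in the alphabet $\mathcal X\cup\{u,Q\}$, where $u$ and $Q$ are regarded as two new letters. Order the words first by length and then lexicographically. Each word has a value in $T$, denoted by the same symbol. A \underline{block} is a word $w\,u\,w'Q$, where $w,w'$ are possibly empty words in $\mathcal X$.

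By \eqref{full}, there is $N$ such that $Q$ is a $K$-linear combination of elements $Qz$, with $z$ a block of length at most $N$. So we may define $z_k$ recursively as the least block with
\[Qz_1\cdots z_{k-1}z_k\neq0.\]
Its length is at most $N$, and by \eqref{far} it is greater than $L$. Let $Z$ be the infinite word $z_1z_2\cdots$. Denote by $Z[i,j)$ its subword in positions $i,\dots,j-1$.

Let position $i$ lie in the block $z_k$. Write $z_k=z'z''$, where $z''$ starts at position $i$. Put
\[\pi_i=Qz_1\cdots z_{k-1}z',\qquad \tau(i)=(z'',z_{k+1},z_{k+2},\dots).\]
We call $\tau(i)$ the \underline{tail} of $i$, and compare tails lexicographically, term by term. Positions are of two \underline{types}, according to whether or not $z''$ contains $u$. The following property holds.

\begin{quote}
$(*)$ Let $i,j$ be positions of the same type with $\tau(j)<\tau(i)$. Let $\omega$ be a word that begins with the terms of $\tau(j)$, up to and including the first term that differs from the corresponding term of $\tau(i)$. Then $\pi_i\omega=0$.
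\end{quote}

Indeed, since the types agree, $z'$ followed by the first term of $\tau(j)$ is a block. Thus $\pi_i\omega$ begins with $Qz_1\cdots z_{l-1}\tilde z$ for some $l$ and some block $\tilde z<z_l$. This product is zero by the choice of $z_l$.

\smallskip
\emph{Step 2: independence of subwords.} Let $I$ be a finite set of positions. For each $i\in I$ let $J_i$ be a finite set of later positions. Assume that:
\begin{enumerate}[(i)]
\item within $I$, and within each $J_i$, the positions have the same type and distinct tails;
\item for distinct $i,i'\in I$ and $j\in J_i$, the word $Z[i,j)$ contains the terms of $\tau(i)$ up to and including the first that differs from the corresponding term of $\tau(i')$.
\end{enumerate}
Let $\zeta$ be a nontrivial $K$-linear combination of the words $Z[i,j)$, $i\in I$, $j\in J_i$. We claim that
\begin{equation}\label{test}
Qz'\zeta z''\neq0,
\end{equation}
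where $z'$ is a prefix of the block containing some $i\in I$, and $z''$ is a nonempty suffix of the block containing some $j\in J_i$.

Among the pairs $(i,j)$ with nonzero coefficient, first choose $i$ with the largest tail. For this $i$, choose $j$ with the smallest tail. Let $\omega$ be the product of so many initial terms of $\tau(j)$ that they distinguish it from the other tails in $J_i$.

By $(*)$ and (ii), $\pi_i$ annihilates the terms of $\zeta$ that start at a position other than $i$. For a term $Z[i,j')$ with $j'\neq j$, property $(*)$ gives $\pi_iZ[i,j')\omega=\pi_{j'}\omega=0$. Finally, $\pi_iZ[i,j)\omega$ has the form $Qz_1\cdots z_l$, so it is nonzero. Hence $\pi_i\zeta\omega\neq0$. Since $\pi_i$ ends with $Qz'$ and $\omega$ begins with $z''$, we obtain \eqref{test}.

\smallskip
\emph{Step 3: lengths.} Suppose in addition that all these subwords contain $Q$, and that they and the blocks occurring in \eqref{test} have at most $M$ letters, where $M\geq L$.

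Such a subword has at most $M/L+2$ letters $u$, and $u\in KV^{\kappa L}$. So it can be written as $v_0Qv_1Q\cdots Qv_r$, with $v_\nu\in KV^{n_\nu}$, $n_\nu\geq1$ and $\sum n_\nu\leq\kappa M$. By Lemma \ref{L5} it equals
\[v_0\,\theta_{n_1}v_1\cdots\theta_{n_{r-1}}v_{r-1}\,Q\,v_r,\]
which lies in the $K$-span of $V^{\kappa M}QV^{\kappa M}$. Also $z'\in KV^{\kappa M}$ and $z''\in KV^{\kappa M}Q$. By \eqref{test}, no nontrivial combination of the subwords is $\kappa M$-invisible. Thus
\begin{equation}\label{count}
\gamma(\kappa M)\geq\sum_{i\in I}|J_i|.
\end{equation}

\smallskip
\emph{Step 4: counting.} The sequence $z_1,z_2,\dots$ takes finitely many values. Suppose first that it is not eventually periodic. By the Morse--Hedlund theorem \cite{MH}, for every $m$ it has at least $m$ distinct factors consisting of $m$ consecutive blocks. Let $I$ consist of one starting position for each of $m$ such factors. Let $J_i$ consist of the starting positions of the blocks that lie $m,m+1,\dots,2m-1$ blocks after $i$. Different starting positions of blocks have different tails, so (i) and (ii) hold. By \eqref{count},
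\[\gamma(2\kappa Nm)\geq m^2\qquad\text{for all }m,\]
and the lemma follows.

Suppose now that the sequence is eventually periodic. Let $\ell$ be the least eventual period of $Z$, counted in letters, and consider only blocks inside the periodic part. They have at most $\ell$ letters, so $\ell>L$.

Among any $\ell$ consecutive positions, at least $\ell/2$ have the same type. The suffixes of $Z$ starting at two of these positions differ within their first $\ell$ letters. So their tails differ in a term that ends within the first $2\ell$ letters. Let $I$ be a set of at least $\ell/2$ such positions of one type. Let $J_i$ be a set of at least $\ell/2$ positions of one type in $[i+2\ell,i+3\ell)$. Then (i) and (ii) hold, and \eqref{count} gives
\[\gamma(3\kappa\ell)\geq\ell^2/4.\]
If this second case occurs for every $L$, the last inequality holds for arbitrarily large $\ell$ with the same $\kappa$. The lemma follows again.
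\end{proof}

Lemmas \ref{L6} and \ref{L7} contradict each other. Hence $\GK B\geq d+2$, and Theorem \ref{T3} is proved.

\medskip
It remains to treat semigroups.

\begin{proof}[Proof of Theorem \ref{T1'}]
Carry out the construction of Section 3 for the semigroup algebra $F[P]$, with all $a_k$ in $P$. Let $S$ be the semigroup generated by $t,t^{-1},e_{00}(1),X$ and $0$. The proof of Lemma \ref{L1} shows that $M_\infty(P)$ is an ideal of $S$. The list of products in that lemma gives the growth bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3'}]
Finitely generated subsemigroups of $M_\infty(\Z^d)$ involve finitely many indices, so its dimension is $d$. For the second assertion we use the standard arguments with Green's relations.

Let $S\supseteq M_\infty(\Z^d)$ be finitely generated. Write $\Z^d$ multiplicatively, put $e=e_{00}(1)$, and let $H\supseteq e_{00}(\Z^d)$ be the group of units of $eSe$. Put
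\[\mathcal L=\{\alpha\in Se:e\in S\alpha\},\qquad\mathcal R=\{\beta\in eS:e\in\beta S\}.\]
The elements $e_{i0}(1)\in\mathcal L$ lie in distinct orbits $\alpha H$. Otherwise $e=0h$ for some $h\in H$, where $0$ is the zero of $M_\infty(\Z^d)$, and then $0=0e=0h=e$.

If $b\alpha\in\mathcal L$ with $b\in S$ and $\alpha\in Se$, then $\alpha\in\mathcal L$, and the orbit of $b\alpha$ depends only on $b$ and the orbit of $\alpha$. Consider the set of orbits represented by a product of at most $n$ generators followed by $e$. If it failed to grow at one step, it would never grow again. Hence it has at least $n$ elements. The same holds for the orbits $H\beta$ in $\mathcal R$.

Choose $n$ such representatives $\alpha_i\in\mathcal L$ and $n$ such representatives $\beta_j\in\mathcal R$. Suppose that $\alpha_ih\beta_j=\alpha_kh'\beta_l$ with $h,h'\in H$. Cancelling on the right gives $\alpha_i=\alpha_kb$ and $\alpha_k=\alpha_ib'$ with $b,b'\in eSe$. Cancelling on the left gives $bb'=b'b=e$, so $i=k$. Likewise $j=l$, and then $h=h'$. Letting $h$ run over a ball of radius $n$ in $\Z^d$, we obtain at least $n^{d+2}$ distinct elements of length $O(n)$.
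\end{proof}

\end{document}
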